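\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Euler obstructions for symplectic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

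\begin{abstract}
We give a recursion that determines the local Euler obstructions of all Schubert varieties in every symplectic Grassmannian $IG(k,2n)$. We use it to prove that these obstructions are non-negative whenever $k\geq n-1$ or $k\leq 3$, and for a pattern-avoiding class of Schubert varieties when $k$ and $n$ are arbitrary. The case $k=n$ is a theorem of LeVan and Raicu, while for $1<k<n$ the spaces lie outside the cominuscule setting of the Mihalcea--Singh positivity conjecture. In the same cases we deduce that the Mather classes of Schubert varieties are effective. The main geometric tool is a criterion, valid on any flag variety, for a conormal variety to arise from only one other under the action of a simple reflection.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns MacPherson's local Euler obstructions \cite{Mac} for Schubert varieties in the Grassmannian $IG(k,2n)$ of isotropic $k$-planes in a symplectic space $\CC^{2n}$. Mihalcea and Singh \cite{MS1} conjectured that the Euler obstructions of Schubert varieties in a cominuscule space are non-negative. Their conjecture is now a theorem. It follows from \cite{BFL,BF} in types A, B and D, it was proved for the Lagrangian Grassmannian $IG(n,2n)$ by LeVan and Raicu \cite{LR}, and it was checked by computer in types $E_6$ and $E_7$ in \cite{MS2}. These results carry over to (co)vexillary Schubert varieties, which have the same singularities as cominuscule ones \cite{AIJK,Si}. They cannot extend to all flag varieties: the Schubert surface in the adjoint variety of $G_2$ is a cone over a twisted cubic, with Euler obstruction $-1$ at the vertex. For $1<k<n$ the space $IG(k,2n)$ is not cominuscule, and we know of no earlier determination of its Euler obstructions or of their signs.

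We index the Schubert cells $X_w\subseteq IG(k,2n)$ by the words $w$ of length $n$ in the alphabet $\{a,b,c\}$ with exactly $n-k$ letters $b$ (see Section~\ref{sec:recursion}; the letters $a,c$ are the $\alpha,\beta$ of \cite{LR}). We put
\[ e_{y,w}=\Eu_{\ol{X}_w}(p)\quad\text{for }p\in X_y.\]
The matrix $(e_{y,w})$ is unitriangular for the Bruhat order. Hence the $\mathbb{Q}$-vector space spanned by the words has a unique basis $\{m_w\}$ such that
\begin{equation}\label{eq:def-m}
 y=\sum_w e_{y,w}\,m_w\quad\text{for every word }y,
\end{equation}
and knowing this basis is the same as knowing the Euler obstructions. For $i<n$, let $s_i$ exchange the letters in positions $i$ and $i+1$. Let $s_n$ change a final $a$ to $c$ and a final $c$ to $a$, and fix the words ending in $b$. We set $\theta_i=s_i-1$ and
\[ K=abc-acb-bac+bca+cab-cba.\]

\begin{theorem}\label{thm:recursion}
For all $0\leq k\leq n$, the elements $m_w$, and with them the local Euler obstructions of $IG(k,2n)$, are determined by the following rules.
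\begin{enumerate}
\item If $w=c^kb^{n-k}$ then $m_w=w$.
\item $m_{w'a}=\theta_n m_{w'c}$.
\item $m_w=\theta_i m_{s_iw}$ in each of the following cases:
 \begin{enumerate}
 \item[(i)] $w_iw_{i+1}=ac$;
 \item[(ii)] $w_iw_{i+1}=bc$, and no $a$ occurs before position $i$;
 \item[(iii)] $w_{i-1}w_iw_{i+1}=bbc$;
 \item[(iv)] $w_iw_{i+1}w_{i+2}=abb$.
 \end{enumerate}
\item $m_{w'ab}=(\theta_{n-1}\theta_n-1)\,m_{w'bc}$.
\item $m_{w'abcw''}$ is obtained from $m_{w'w''}$ by inserting $K$ after the first $|w'|$ letters of each word.
\end{enumerate}
\end{theorem}

The signs of the $e_{y,w}$ are not visible from these rules. Our second result extracts them.

\begin{theorem}\label{thm:positivity}
Let $\ol{X}_w$ be a Schubert variety in $IG(k,2n)$. Then $e_{y,w}\geq 0$ for all $y$, provided that one of the following holds:
\begin{enumerate}
\item $k\geq n-1$;
\item $k\leq 3$;
\item none of $abc$, $aba$, $aab$ is a (not necessarily consecutive) subsequence of $w$.
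\end{enumerate}
In particular, non-negativity holds on every symplectic Grassmannian with $n\leq 5$.
\end{theorem}

Each of (1) and (3) contains the non-negativity theorem of \cite{LR}, and our proof is independent of \cite{BF,LR}. We do not know whether non-negativity holds for all $k$ and $n$. The first space that Theorem~\ref{thm:positivity} leaves undecided is $IG(4,12)$.

The Mather class of $\ol{X}_w$ equals $\sum_y e_{y,w}\,c_{SM}(X_y)$, and the Chern--Schwartz--MacPherson classes $c_{SM}(X_y)$ are non-negative combinations of Schubert classes \cite{AMSS}. This gives the following.

\begin{corollary}
In each case of Theorem~\ref{thm:positivity}, the Mather class of $\ol{X}_w$ is a non-negative combination of Schubert classes.
\end{corollary}

\begin{example}
For $IG(2,6)$, starting from $m_{ccb}=ccb$, Theorem~\ref{thm:recursion} gives
\begin{align*}
m_{cbc}&=cbc-ccb, & m_{bca}&=bca-bcc-cba+cbc,\\
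m_{bcc}&=bcc-cbc, & m_{acb}&=acb-bca-cab+cba,\\
m_{cba}&=cba-cbc, & m_{bac}&=bac-bca-cab+cba-cbc+ccb,\\
m_{cab}&=cab-cba, & m_{baa}&=baa-bac+bca-bcc-2cba+2cbc,
\end{align*}
together with $m_{abc}=K$, $m_{aba}=\theta_3K$ and $m_{aab}=(\theta_2\theta_3-1)K$. The Euler obstructions at the point cell are the coefficients in
\begin{align*}
aab={}&m_{aab}+m_{aba}+m_{baa}+m_{abc}+m_{acb}+m_{bca}+m_{bcc}+m_{ccb}\\
&+2(m_{bac}+m_{cab}+m_{cba}+m_{cbc}).
\end{align*}
Near this point $\ol{X}_{bca}$ is the hypersurface $x_1x_2=x_3x_4^2$. Its tangent cone is reducible, so this singularity does not occur on a cominuscule Schubert variety.
\end{example}

The action of the Weyl group on conormal cycles that we use goes back to \cite{Ho,KT}, and the idea of computing Euler obstructions one simple reflection at a time is that of Boe and Fu \cite{BF}. Rules (3) and (5), and the calculus of Section~\ref{sec:mixed}, are modeled on the growth algorithm of Khovanov and Kuperberg for $\mathfrak{sl}_3$ webs \cite{KK}, although no result about webs is needed.

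\bigskip

\noindent{\bf Organization.} Section~\ref{sec:conormal} contains the geometric input, for an arbitrary flag variety. We apply it in Section~\ref{sec:recursion} to prove Theorem~\ref{thm:recursion}. Section~\ref{sec:mixed} develops the combinatorics of the basis $\{m_w\}$, and Section~\ref{sec:positivity} proves Theorem~\ref{thm:positivity}.

\section{Conormal varieties and simple reflections}\label{sec:conormal}

In this section we find a condition that guarantees $m_w=(s-1)m_{sw}$. Let $X=\bG/\bP$ be any complex flag variety. Fix a maximal torus and a Borel subgroup $\bT\subset\bB$, and let $\fn$ be the nilradical of the Lie algebra of $\bB$. For a $\bT$-fixed point $w$, let $X_w=\bB w$, let $\ell(w)=\dim X_w$, and let $\Lambda_w\subset T^*X$ be the conormal variety of $\ol{X}_w$. Write $\fp_x$ for the Lie algebra of the stabilizer of $x\in X$. We identify $T^*_xX$ with the nilradical of $\fp_x$, so that the conormal space to $X_w$ at $w$ is $\fn_w=T_w^*X\cap\fn$.

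Define $m_w$ by \eqref{eq:def-m} in the vector space spanned by the fixed points. Constructible functions that are $\bB$-invariant are linear forms on this space, and the forms $\eps_w=\Eu_{\ol{X}_w}$ are the basis dual to $\{m_w\}$. We use two standard facts.

\begin{itemize}
\item[(A)] Normalize characteristic cycles by $CC(\Eu_Y)=(-1)^{\dim Y}[T^*_Y]$. If $\pi:\PP^1\times X\to X$ is the projection, then $CC(\pi_*f)$ is obtained by intersecting $CC(f)$ with the divisor $\PP^1\times T^*X$ and pushing forward to $T^*X$. See \cite[Proposition~9.4.2]{KS} and \cite{Ke}.
\item[(B)] Let $S$ be the opposite cell through $w$, identified $\bT$-equivariantly with the normal space to $X_w$. Suppose that $N\in\fn_w$ lies on no $\Lambda_v$ with $v\neq w$. Then for $\bB$-invariant $f$,
\[ f(m_w)=f(w)-\int_{S\cap U\cap\{N=\delta\}} f\,d\chi,\]
where $U$ is a small ball about $w$ and $\delta\neq0$ is much smaller than its radius. See \cite[Section~5.0.3]{Sch}.
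\end{itemize}

Fix a simple reflection $s$, with minimal parabolic subgroup $\bP_s$, and put $\theta_s=s-1$. For $N\in\fn$, let $t(N)$ be the coefficient in $N$ of the simple root vector attached to $s$. We say that $s$ \emph{raises} $w$ if $sw>w$. This happens exactly when $t$ is not identically zero on $\fn_w$.

Let $Z=\bP_s\times^{\bB}X\cong\PP^1\times X$, and let $\wt\Lambda_w\subset T^*Z$ be the conormal variety of $\bP_s\times^{\bB}\ol{X}_w$. The moment map of the $\bP_s$-action on $T^*Z$ vanishes on $\wt\Lambda_w$. We have $\wt\Lambda_w\cong\bP_s\times^{\bB}\Lambda_w$, and under this isomorphism the divisor $\PP^1\times T^*X$ is cut out by $t$.

\begin{lemma}\label{lem:signs}
The $m_w$ such that $s$ raises $w$ form a basis of the $(-1)$-eigenspace of $s$. If $s$ does not raise $v$, then $\eps_v\circ s=\eps_v$ and
\begin{equation}\label{eq:signs}
\theta_sm_v=\sum_{w:\ sw>w}(-1)^{\ell(v)-\ell(w)-1}\,d(w,v)\,m_w,\qquad d(w,v)\in\mathbb{Z}_{\geq0}.
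\end{equation}
If $d(w,v)\neq0$, then some component of $\wt\Lambda_w\cap(\PP^1\times T^*X)$ maps generically finitely onto $\Lambda_v$. If $sv<v$, then $d(sv,v)=1$.
\end{lemma}

\begin{proof}
If $s$ does not raise $v$ then $\ol{X}_v$ is $\bP_s$-stable, so $\eps_v$ is $s$-invariant. There is one such $v$ in each $s$-orbit, so these $\eps_v$ form a basis of the $s$-invariant forms. The first assertion follows by duality.

Suppose that $s$ raises $w$. Localizing to the two $\bT$-fixed points of $\PP^1$ shows that $\eps_w\circ(1+s)$ is the push-forward to $X$ of the Euler obstruction of $\bP_s\times^{\bB}\ol{X}_w$. Since $t$ does not vanish identically on $\Lambda_w$, the intersection in (A) is an effective divisor on $\wt\Lambda_w$. Write its push-forward as $\sum_v d(w,v)[\Lambda_v]$. Evaluating $\eps_w\circ(1+s)$ on $m_v$ gives \eqref{eq:signs}. Finally, if $sv<v$ then $\theta_sm_v$ is $sv$ plus a combination of fixed points above $sv$, so $d(sv,v)=1$.
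\end{proof}

\begin{lemma}\label{lem:key}
Suppose that $s$ raises $w$, and that there is a polynomial map $\xi:\fn_w\to\fn\cap\fp_w$ such that $[N,\xi(N)]=0$ for all $N$, and $t(\xi(N))\neq0$ for some $N$ with $t(N)=0$. Then $m_w=\theta_sm_{sw}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:signs}, it suffices to show that if $s$ raises $w'$ and $d(w',sw)\neq0$, then $w'=w$.

The orbit $O=\bP_sw$ is isomorphic to $\bP_s\times^{\bB}X_w$. Let $\phi:O\to\PP^1$ be the resulting map. Then $\Lambda_{sw}$ is the closure of $T^*_OX$, and $\wt\Lambda_w$ is the closure of the conormal bundle of the graph of $\phi$. Let $D$ be the intersection of the latter bundle with $\PP^1\times T^*X$. It projects isomorphically onto $T_O^*X$. Translating $\xi$ by $\bP_s$, we obtain near a general point of $D$ a holomorphic map $x\mapsto\xi_x$ from $\wt\Lambda_w$ to the Lie algebra of $\bP_s$, with two properties:
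\begin{itemize}
\item the vector field of $\xi_x$ on $T^*Z$ vanishes at $x$;
\item the vector field of $\xi_x$ on $\PP^1$ is non-zero, and has a double zero at the image of $x$.
\end{itemize}

Let $D'$ be a component of $\wt\Lambda_{w'}\cap(\PP^1\times T^*X)$ that is generically finite over $\Lambda_{sw}$. It is $\bP_s$-stable. For general $x\in D$, the fiber of $D'$ over the image of $x$ in $\Lambda_{sw}$ is a finite non-empty subset of $\PP^1$ preserved by the flow of $\xi_x$. It is therefore the unique zero of $\xi_x$, so $x\in D'$. This shows that $D\subset\wt\Lambda_{w'}$.

We now work near a general point of $D$. Choose local coordinates on $X$ in which $O$ is a coordinate subspace, and extend $\phi$ so that it is independent of the normal coordinates. Let $z$ be an affine coordinate on $\PP^1$ minus $\phi$. Together, $z$ and the coordinates on $X$ induce Darboux coordinates on $T^*Z$. We group these as $(z,t,r,\eta)$, so that the symplectic form is $dt\wedge dz+\sum d\eta_i\wedge dr_i$ and
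\[\wt\Lambda_w=\{z=0,\ \eta=0\},\qquad \PP^1\times T^*X=\{t=0\}.\]
The projection $T^*Z\to T^*X$ depends only on $(t,r,\eta)$.

Let $h(z,t,r,\eta)$ be the pairing of the moment map at $(z,t,r,\eta)$ with $\xi_{(0,t,r,0)}$. Then $h$ vanishes on $\wt\Lambda_w$ and on $\wt\Lambda_{w'}$. The Hamiltonian of $\xi_x$ has a critical point at $x$, so $h\in(z,\eta)^2$. Separating the contributions of $T^*\PP^1$ and $T^*X$ to the moment map, we get
\begin{equation}\label{eq:h}
h=u(t,r)\,tz^2+h_X(t,r,\eta),\qquad\text{where $u$ is a unit and }h_X\in(\eta)^2.
\end{equation}

At a general point above $D$, the normalization of $\wt\Lambda_{w'}$ is smooth, with coordinates $(\zeta,r)$ such that $t,z,\eta$ vanish along $\zeta=0$. Let $p$ and $q$ be the orders in $\zeta$ of $t$ and $z$. Since $s$ raises $w'$, we have $1\leq p<\infty$. Since $\wt\Lambda_{w'}$ is Lagrangian,
\[\frac{\partial\eta_i}{\partial\zeta}=\frac{\partial t}{\partial r_i}\frac{\partial z}{\partial\zeta}-\frac{\partial t}{\partial\zeta}\frac{\partial z}{\partial r_i},\]
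so each $\eta_i$ has order at least $p+q$. If $q$ were finite, the first term of \eqref{eq:h} would have order $p+2q$ and the second would have order at least $2p+2q$, contradicting $h=0$. So $z$, and hence $\eta$, vanish identically. Therefore $\wt\Lambda_{w'}=\wt\Lambda_w$ and $w'=w$.
\end{proof}

\begin{remark}
If $X$ is cominuscule then $T_w^*X$ is an abelian Lie algebra, and we may take $\xi$ to be the constant simple root vector. Thus $m_w=\theta_sm_{sw}$ whenever $sw>w$. This single rule determines the Euler obstructions of all cominuscule spaces.
\end{remark}

\section{The recursion for symplectic Grassmannians}\label{sec:recursion}

We now specialize to $X=IG(k,2n)$ and prove Theorem~\ref{thm:recursion}. Write $\bar\imath=2n+1-i$, and choose a basis $e_1,\dots,e_{2n}$ of $\CC^{2n}$ in which the symplectic form satisfies $\omega(e_i,e_j)\neq0$ only for $j=\bar\imath$. Let $\bB\subset Sp(2n)$ be the stabilizer of the flag $F_i=\langle e_1,\dots,e_i\rangle$. The word $w$ corresponds to the fixed point
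\[V=\langle e_i : w_i=a\rangle\oplus\langle e_{\bar\imath} : w_i=c\rangle.\]
If $w_i=b$, then $e_i$ and $e_{\bar\imath}$ lie in $V^\perp$ but not in $V$. We order the letters by $a>b>c$. For $i<n$, the reflection $s_i$ raises $w$ if and only if $w_i>w_{i+1}$, while $s_n$ raises $w$ if and only if $w_n=a$.

For vectors $u,v$, let $u\cdot v\in\mathfrak{sp}_{2n}$ be the operator $\omega(u,-)v+\omega(v,-)u$. Then
\[[N,u\cdot v]=Nu\cdot v+u\cdot Nv\qquad\text{for }N\in\mathfrak{sp}_{2n}.\]
The algebra $\fn$ is spanned by the $e_i\cdot e_j$ with $i+j\leq 2n$, and the root vector attached to $s_i$ is $e_i\cdot e_{2n-i}$. We have $T^*_wX=V\cdot V^\perp$. In particular, every $N\in\fn_w$ satisfies $NV=0$, $NV^\perp\subseteq V$ and $N^3=0$.

\begin{lemma}\label{lem:prefix}
For letters $x'<x$ we have $e_{xy,xw}=e_{y,w}$ and $e_{x'y,xw}=0$. Consequently, $m_{xw}-x\,m_w$ is a combination of words whose first letter is smaller than $x$. In particular $m_{cw}=c\,m_w$.
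\end{lemma}

\begin{proof}
The cells with first letter $x$ form one orbit $Y_x$ of the stabilizer of $F_1$, and $\ol{Y}_x$ does not meet $Y_{x'}$. The map $V\mapsto(V\cap F_1^\perp+F_1)/F_1$ is a smooth fibration of $Y_x$ over a symplectic Grassmannian of $F_1^\perp/F_1$. The preimage of $\ol{X}_w$ is the open subset $\ol{X}_{xw}\cap Y_x$ of $\ol{X}_{xw}$, and Euler obstructions are preserved by smooth pull-back. The statement about $m_{xw}$ follows by inverting a block triangular matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}(1)--(3)]
Rule (1) holds because $c^kb^{n-k}$ is the open cell. For (2) and (3) we apply Lemma~\ref{lem:key} with $s=s_i$, where $i=n$ in (2). In each case $\xi(N)$ will lie in $V^\perp\cdot V^\perp$, so that it annihilates $V$ and belongs to $\fp_w$.

In (2), (3)(i) and (3)(ii), take $\xi=e_i\cdot e_{2n-i}$. Here $e_{2n-i}\in V$. In the first two cases $e_i\in V$, and in the third $Ne_i\in V\cap F_{i-1}=0$. So $N$ kills both vectors and commutes with $\xi$.

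In (3)(iii), let $g=e_{\ol{i-1}}$ and
\[\xi(N)=e_i\cdot Ng-Ne_i\cdot g.\]
This commutes with $N$ because $N^2V^\perp=0$. Since $Ng$ and $Ne_i$ lie in $V$, we have $Ng\in F_{2n-i}$ and $Ne_i\in F_{i-2}$. Thus $\xi(N)\in\fn$, and $t(\xi(N))$ is the coefficient of $e_{2n-i}$ in $Ng$. This is non-zero for $N=e_{i-1}\cdot e_{\ol{i+1}}$, which satisfies $t(N)=0$.

In (3)(iv), let $g=e_{\ol{i+1}}$ and
\[\xi(N)=Ne_{i+2}\cdot g-e_{i+2}\cdot Ng.\]
Now $Ne_{i+2}\in F_i$ and $Ng\in F_{2n-i-2}$, and the same argument applies with $N=e_i\cdot e_{\ol{i+2}}$.
\end{proof}

For the next step, and for the rest of the paper, we write
\[A=ab-ba,\quad B=ac-ca,\quad C=bc-cb,\qquad \lambda=a-c,\quad\mu=a+c,\]
where products are concatenations. On elements that are antisymmetric in the last two positions, let $\sigma$ be the involution that exchanges a final $A$ with a final $C$ and fixes a final $B$, and let $\Psi$ be the restriction of $\theta_n$. A direct calculation gives
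\begin{equation}\label{eq:Psi}
\Psi(A)=\Psi(C)=b\lambda,\qquad\Psi(B)=\mu\lambda,\qquad\theta_{n-1}\Psi=1+\sigma,\qquad\theta_n\theta_{n-1}\Psi=2\Psi.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}(4)]
We prove the more complete statement that for every word $v$,
\begin{equation}\label{eq:wall}
\Psi m_{vab}=\Psi m_{vbc}=m_{vba},\quad \Psi m_{vac}=m_{vaa},\quad\sigma m_{vbc}=m_{vab},\quad\sigma m_{vac}=m_{vac}.
\end{equation}
The formulas for $\Psi m_{vbc}$ and $\Psi m_{vac}$ are rule (2). The Schubert varieties of $\PP^3$ are smooth, so $m_{ab}=A$. Lemma~\ref{lem:prefix} then shows that the coefficient of $m_{vba}$ in $\Psi m_{vab}$ is $\eps_{ba}(b\lambda)=1$.

Let $x\in\{a,b\}$ and write $\theta_{n-1}m_{vxa}=\sum_u\gamma_um_u$, where $u$ runs over words ending in $ab$, $ac$ or $bc$. By \eqref{eq:Psi},
\[2m_{vxa}=\sum_u\gamma_u\Psi m_u.\]
By \eqref{eq:signs}, all contributions on the right to a given $m_{u'}$ have the sign $(-1)^{\ell(u')-\ell(vxa)}$, so nothing cancels. Hence $\gamma_u\neq0$ forces $\Psi m_u$ to be a multiple of $m_{vxa}$.

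For $x=a$, the first paragraph leaves only $u=vac$, and $\gamma_u=2$. For $x=b$ it leaves only $u=vab$ and $u=vbc$. In that case $\gamma_{vab}=1$ by Lemma~\ref{lem:signs}, so $\Psi m_{vab}=m_{vba}$ and $\gamma_{vbc}=1$. The formulas for $\sigma=\theta_{n-1}\Psi-1$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}(5)]
Suppose that $w_iw_{i+1}w_{i+2}=abc$, and let $N\in\fn_w$ be general. Then $N$ is regular nilpotent on $F_{i+2}/F_{i-1}$. With $g=e_{i+2}$ and $g'=e_{\bar\imath}$, the element
\[\xi=N^2g\cdot g'-Ng\cdot Ng'+g\cdot N^2g'\]
commutes with $N$ and preserves both $V$ and the flag. Its diagonal entries vanish outside the positions $i,i+1,i+2$ and their bars, and its $i$th entry is non-zero. The entries in positions $i,i+1,i+2$ are equal, because $\xi$ commutes with $N$. The semisimple part of $\xi$ is conjugate to this diagonal matrix under the stabilizer of $V$ in $\bB$. After conjugating $N$, we may therefore assume that $N$ is fixed by the one-parameter subgroup $\nu$ of $\bT$ that has weight $1$ on $e_i,e_{i+1},e_{i+2}$ and weight $0$ on the other $e_j$ with $j\leq n$.

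The component of $X^\nu$ through $w$ is $X'=Fl(3)\times IG(k-2,2n-6)$. Its Schubert cells are the $X'\cap X_y$ for which $y_iy_{i+1}y_{i+2}$ is a permutation of $abc$. Their conormal bundles consist of $\nu$-fixed conormal vectors to the $X_y$, so $N$ satisfies the genericity condition of (B) on $X'$ as well. The integral in (B) is unchanged by passing to the fixed points of the unit circle in $\nu$. Hence $m_w$ is the same whether it is computed on $X$ or on $X'$.

Euler obstructions are multiplicative on products. So $m_w$ is the product of $m_{w'w''}$ with the basis element attached to the point cell of $Fl(3)$. That element is antisymmetric by Lemma~\ref{lem:signs} and has leading term $abc$, so it equals $K$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:recursion}]
Each of the rules (2)--(5) expresses $m_w$ through a word that is shorter, or higher in the Bruhat order. It remains to see that some rule always applies. If $w$ has no $a$, then (1) or (3)(ii) applies. Otherwise, the part of $w$ that starts at its last $a$ is equal to $a$ or $ab$, or begins with $ac$, $abb$ or $abc$.
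\end{proof}

\section{Mixed words}\label{sec:mixed}

To prove non-negativity by induction we need a larger class of words, which this section introduces. A \emph{mixed word} $w$ is a word in the \emph{single} letters $a>b>c$ and the \emph{double} letters $A>B>C$. Its \emph{length} is its number of letters, and its \emph{shape} records which of them are single. A shape is \emph{standard} if all single letters precede all double ones.

Replacing $A,B,C$ by $ab,ac,bc$ turns $w$ into an ordinary word $\hat w$, and we put $m_w=m_{\hat w}$ and $\eps_w=\eps_{\hat w}$. The \emph{corank} of $w$ is the number $n-k$ of letters $b$ in $\hat w$. We also regard a mixed word $y$ as a combination of ordinary words, by expanding $A=ab-ba$ and so on. In this way $\eps_w(y)$ is defined, and it equals $e_{y,w}$ when all letters are single. By Lemma~\ref{lem:signs}, the $m_w$ of a given shape form a basis of the span of the mixed words of that shape.

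A \emph{cup} is a pair of adjacent letters $aC$ or $Ac$. Note that two cups cannot overlap, and that
\begin{equation}\label{eq:K}
K=aC-bB+cA=Ac-Bb+Ca.
\end{equation}
Let $\Phi$ be the operation that replaces a single letter in a given position according to
\[\Phi(a)=AB-BA,\qquad\Phi(b)=AC-CA,\qquad\Phi(c)=BC-CB.\]
We call a linear map \emph{good} if it sends each $m_v$ of the relevant shape to some $m_w$. If $G$ is good, then $\eps_w\circ G$ is the sum of the $\eps_v$ with $Gm_v=m_w$.

\begin{lemma}\label{lem:good}
The following are good: viewing a double letter as occupying two single positions, inserting $K$, and the maps $\sigma$, $\Psi$ and $\Phi$. On indices, $\Phi$ replaces $a,b,c$ by $AB,AC,BC$ respectively.
\end{lemma}

\begin{proof}
By rule (5) and \eqref{eq:wall}, only $\Phi$ needs an argument. Numbering positions locally, \eqref{eq:K} gives $\Phi(x)=\theta_1(xK)=\theta_3(Kx)$. Now use rule (5), followed by rule (3) to pass from $abca$ to $abac$, from $babc$ to $abbc$, and from $cabc$ to $acbc$.
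\end{proof}

Fix two adjacent positions of a shape, one single and one double, and let $\tau$ be the linear map that interchanges the letters in these positions. If $w$ has no cup there, its \emph{flip} $w^*$ is defined by the following table, which lists Knuth relations on $\hat w$:
\begin{equation}\label{eq:flips}
\begin{array}{llll}
Ba\to aB,& Ca\to bB,& Cb\to bC,& Aa\leftrightarrow aA,\\
bA\to Ab,& cA\to Bb,& cB\to Bc,& Cc\leftrightarrow cC.
\end{array}
\end{equation}
Flips are performed in both directions; the arrows matter only in the last assertion of the next lemma. Let $\kappa$ take the value $1$ on $aC,Ca,cA,Ac$, the value $-1$ on $bB,Bb$, and $0$ on the other pairs. Define $H$ by
\[H(xx')=x'x-\kappa(xx')K\]
in the two chosen positions.

\begin{lemma}\label{lem:flip}
Suppose that $w$ has no cup in the chosen positions. Then $\tau m_w-m_{w^*}$ is a combination of basis elements with a cup there, and $\eps_w=\eps_{w^*}\circ\tau$. For the six one-way arrows in \eqref{eq:flips} we have $Hm_w=m_{w^*}$.
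\end{lemma}

\begin{proof}
In local numbering, one checks that $H=\theta_2$ on the shape double--single, and $H=\theta_1$ on the shape single--double. The last assertion is therefore rule (3).

By rule (5), the basis elements with a cup span the image of the insertion of $K$. This span is preserved by $\tau$, and modulo it the two maps $H$ agree with $\tau$ and are mutually inverse. In the basis $(-1)^{\ell(\hat w)}m_w$ of the quotient, both maps $-H$ have non-negative integer matrices by \eqref{eq:signs}. These matrices are therefore permutation matrices. Each pair in \eqref{eq:flips} has the form $\{v,sv\}$ with $sv<v$ and $Hm_v=\theta_sm_v$. The equality $d(sv,v)=1$ identifies the permutation and the sign.
\end{proof}

\begin{lemma}\label{lem:corank0}
If $w=w'w''$ has corank $0$, then $m_{w'Bw''}$ is obtained by inserting $B$ into $m_w$. Moreover, $m_{Cw}=C\,m_w$ and $m_{waa}=m_w\,\mu\lambda$.
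\end{lemma}

\begin{proof}
Let $x\in\{B,C\}$. Rules (1)--(3) give $m_{c^rx}=c^rx$, and then $m_{xc^r}=xc^r$. Rules (2) and (3)(i) produce any word of corank $0$ from $c^r$, so $m_{xw}=x\,m_w$. There are no cups in corank $0$, so Lemma~\ref{lem:flip} allows us to move $B$ to any position. Finally, $m_{waa}=\Psi m_{wB}=m_w\mu\lambda$.
\end{proof}

The next lemma is the main ingredient in the case $k=n-1$. We put
\[K'=\sigma K=aA-bB+cC,\qquad L=K+K'=\mu(A+C)-2bB,\]
and note that $K'-K=\lambda(A-C)$.

\begin{lemma}\label{lem:append}
Let $w$ be a mixed word of standard shape and corank at most $1$, in which no single letter other than the last one equals $b$. Then $\eps_w(m_vB)\geq0$ for every $v$ such that $vB$ has the shape of $w$.
\end{lemma}

\begin{proof}
We use induction on the length. By Lemma~\ref{lem:corank0} we may assume that $v$ has corank $1$. If $v$ has a cup, or two adjacent decreasing double letters, then $m_v$ arises from a basis element of corank $0$ by inserting $K$ or applying $\Phi$. In that case $m_vB$ is a basis element.

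Suppose that $v$ has two adjacent decreasing single letters. Then $\eps_w(m_vB)=0$ unless $w$ also decreases there. If it does, merge the two letters into a double letter in both words, and flip that letter to the right until the shape is standard. By the hypothesis on $w$, no cup of $w$ obstructs these flips, and the resulting word again satisfies the hypothesis. If a cup of $v$ is met, the value is $0$. Otherwise Lemma~\ref{lem:flip} shows that the value is unchanged, and we conclude by induction.

In the remaining cases we show that $m_vB$ is a sum of basis elements. Leading letters $c$ factor out by Lemma~\ref{lem:prefix}, so $v$ is one of $CB^r$, $ba^lB^r$ and $a^lB^rA$.

\smallskip
\noindent{\bf Case 1:} $v=CB^r$, or $v=ba^lB^r$ with $r\geq1$. Here $m_vB=m_{vB}$. For $CB^r$ this is Lemma~\ref{lem:corank0}. The element $m_{ba^lB^r}$ is obtained from $m_{Ca^{l+1}B^{r-1}}=C\,m_{a^{l+1}}B^{r-1}$ by applying $H$ along the arrows $Ca\to bB$ and $Ba\to aB$, and these steps do not involve the factor $B^{r-1}$.

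\smallskip
\noindent{\bf Case 2:} $v=ba^l$. We claim that
\begin{equation}\label{eq:case2}
m_{bB}=bB-c(A+C),\qquad m_{ba^lB}=m_{ba^l}B-c\,m_{a^{l-1}}L\quad(l\geq1).
\end{equation}
This suffices, because $cA$, $cC$, $c\,m_{a^{l-1}}K$ and $c\,m_{a^{l-1}}K'$ are basis elements. The formulas for $l=0$ and $l=1$ follow by applying $H$ once to $C\lambda$ and twice to $C\mu\lambda$.

For $f$ ending in a double letter, let $\Theta(f)$ be the result of moving that letter to the end of $f\mu\lambda$ by two applications of $H$. A direct calculation gives
\[\Theta(B)=\Psi(B)B,\qquad\Theta(A+C)=\Psi(A+C)B+\lambda L,\]
and hence $\Theta(L)=\Psi(L)B+\mu\lambda L$. By Case 1 we have $m_{ba^lBaa}=\Psi m_{ba^lBB}=m_{ba^lB}\,\mu\lambda$, so
\[m_{ba^{l+2}B}=\Theta(m_{ba^lB}),\qquad\text{while}\qquad m_{ba^{l+2}}=\Psi(m_{ba^lB}).\]
Thus \eqref{eq:case2} for $l$ implies \eqref{eq:case2} for $l+2$.

\smallskip
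\noindent{\bf Case 3:} $v=a^lB^rA$. By Lemma~\ref{lem:good}, the element $m_v$ equals $A$ if $l=r=0$, equals $m_{a^{l-1}}K'$ if $l>r=0$, and equals $\sigma\Phi(m_{a^lB^{r-1}c})$ if $r\geq1$. Here and below $\Phi$ acts on the last single position. In these three situations we use, respectively, the identities
\begin{align*}
AB&=CB+\Phi(\lambda)+\Phi(c)+\sigma\Phi(c),\\
K'B&=KB+\Phi(\mu\lambda)+\Phi(ac-ca)+\sigma\Phi(ac-ca),\\
(\sigma\Phi(x))B&=\Phi(x)B+\sigma\Phi(Bx)+\Phi(Bx'),\qquad\text{where }\{x,x'\}=\{a,c\},
\end{align*}
which are checked by expanding. By rule (2), exchanging $a$ and $c$ in the last position takes $m_{a^lB^rc}$ to $m_{a^lB^rc}+m_{a^lB^ra}$. With this remark, Lemmas~\ref{lem:good} and~\ref{lem:corank0} show that each identity writes $m_vB$ as a sum of basis elements.
\end{proof}

\section{Non-negativity of local Euler obstructions}\label{sec:positivity}

We prove Theorem~\ref{thm:positivity} in the following stronger form. Call a mixed word $w$ \emph{allowed} if $\hat w$ satisfies one of the three hypotheses of that theorem.

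\begin{theorem}\label{thm:mixed}
If $w$ is allowed and $y$ is a mixed word of the same shape, then $\eps_w(y)\geq0$.
\end{theorem}

\begin{proof}
An ordinary word satisfies hypothesis (3) exactly when no $a$ precedes a $b$, or it has the form $vac^rb^{r'}$ with no $a$ in $v$. With this description, inspection of \eqref{eq:wall} and \eqref{eq:flips} shows that each of the three hypotheses is preserved by flips, by deleting the first letter, and by passing from $w$ to $v$ when $Gm_v=m_w$ for a map $G$ of Lemma~\ref{lem:good}. An allowed word has at most one cup, and it has none under hypothesis (3).

Suppose that $\eps_w(y)<0$; in particular $y$ and $w$ have the same corank. Choose such a pair for which the following tuple of invariants of $y$ is lexicographically minimal:
\[(\text{length},\ \text{number of letters }b,\ \text{number of letters }a,\ \text{number of letters }A,\ \text{inversions}).\]
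Letters are counted in the mixed word $y$, and an inversion is a decreasing pair of letters of the same kind, not necessarily adjacent. Wherever $w$ has no cup, Lemma~\ref{lem:flip} lets us replace $(y,w)$ by $(\tau y,w^*)$, which is again a minimal counterexample. We call this a flip of the pair. The following properties hold after any sequence of flips.

\begin{itemize}
\item[(R1)] \emph{No two adjacent letters of $y$ of the same kind are decreasing.} Otherwise, $y$ minus the word with these letters exchanged is the image of a shorter word under a good map.

\item[(R2)] \emph{The word $y$ does not end in $A$, $ba$ or $aa$.} This follows from minimality and the identities
\begin{equation}\label{eq:end}
A=\sigma C,\qquad ba=bc+\Psi(C),\qquad aa=cc+B+\Psi(B).
\end{equation}

\item[(R3)] \emph{If $b$ and $B$ are adjacent in $y$, then $w$ has a cup there.} Otherwise $\eps_w$ kills insertions of $K$ at that place, and \eqref{eq:K} writes $\eps_w(y)$ as a sum of two terms with fewer letters $b$.

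\item[(R4)] \emph{The first letter of $y$ is greater than that of $w$.} By Lemma~\ref{lem:prefix}, applied twice for a double letter, a smaller first letter gives $\eps_w(y)=0$, and a common first letter can be deleted.

\item[(R5)] \emph{If $y$ has exactly one double letter, placed last and preceded by $aa$ or $ba$, then $w$ does not end in $C$.} Otherwise apply $\sigma$ to both words, which preserves the value. Now $w$ ends in $A$, so by \eqref{eq:flips} its last two single letters can be flipped to the end. Then \eqref{eq:end} gives terms that are shorter, or have the same number of letters $b$ and fewer letters $a$.
\end{itemize}

We claim next that \emph{the single letters of $y$ are weakly increasing, and so are its double letters}. Suppose that $x>x'$ are consecutive among the letters of one kind. Flip $x$ to the right until it is adjacent to $x'$ or a cup of $w$ stops it. In the latter case this is the only cup, and it persists while we flip $x'$ to the left until the last flip, which makes $x'$ adjacent to $x$. Either way we contradict (R1).

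Suppose first that no sequence of flips produces a cup. Then the single and double letters can be interleaved arbitrarily. By (R4), $y$ contains neither $c$ nor $C$. By (R2), it contains no $A$, and its single letters form a word $b^r$ or the word $a$. If $y$ contains $b$, then (R3) gives $y=b^r=w$. If not, both words have corank $0$, and a double letter flipped to the front would equal $B$ in both, against (R4). This leaves only $y=w$ and $(y,w)=(a,c)$, where the value is $1$.

We may therefore assume that $w=w'\,\Gamma\,w''$, where $\Gamma$ is a cup. By (R4), $w'$ is non-empty.

\smallskip
\noindent{\bf Case 1:} the corank is $1$. Then $w'$ and $w''$ are words in $a,c,B$. If $w'$ contains a $B$, flip it to the front. By (R4) the first double letter of $y$ is then $A$, so all of them are. There are at least two, which is impossible in corank $1$. Hence $w'$ consists of single letters. By (R4), the single letters of $y$ form a word $a^l$ or $ba^l$. It has length at least two, so it ends in $aa$ or $ba$. By (R2), the last two single letters cannot both be flipped to the end.

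A single letter moving to the right can be stopped only by a letter $C$ of $w$. If $\Gamma=Ac$, the last single letter crosses only letters $B$ and leaves them unchanged, and the preceding single letter then meets only letters $A$ and $B$. Therefore $\Gamma=aC$, and $w''$ has at most one single letter. Flipping that letter, if there is one, to the left past the $C$ makes the shape standard, and $w$ now satisfies the hypothesis of Lemma~\ref{lem:append}.

If $y=y'B$, then $y'$ is a non-negative combination of basis elements by minimality, and Lemma~\ref{lem:append} gives $\eps_w(y)\geq0$. By (R2) it follows that $y$ ends in $C$, so that $y=a^lC$ with $l\geq2$. By (R5), $w$ does not end in $C$. Hence $w''=a$, and after the flip $w=w'abB$.

Put $f=a^{l-2}$ and use the identity
\[aaC=ccC+\tau(Ka)-cK'+(\Psi(C)+C)B,\]
where $\tau$ acts on the last two letters and $\Psi(C)+C=ba-cb$. Multiply on the left by $f$ and apply $\eps_w$.
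\begin{itemize}
\item The first term is non-negative by minimality.
\item The second equals $\eps_{w'aCa}(fKa)=\eps_{w'a}(fa)$, which is non-negative by minimality.
\item The third vanishes, because $\eps_w\circ\sigma=\eps_w$ and $w$ does not end in a cup.
\item The fourth is non-negative by Lemma~\ref{lem:append}, because $fC$, and hence $\Psi(fC)+fC$, is a non-negative combination of basis elements.
\end{itemize}
This is a contradiction.

\smallskip
\noindent{\bf Case 2:} $k\leq3$ and the corank is at least $2$. Then $w'w''$ consists of letters $b$ and at most one letter from $\{a,c,A,C\}$. Suppose that the first single letter of $w'$ is $b$, and flip it to the front. By (R4), all single letters of $y$ equal $a$. There are at least two of them, and $y$ has a double letter, so $k\leq3$ forces corank $1$. This is excluded. Since $w$ cannot begin with $a$ or $A$, we conclude that $k=3$, that $w''=b^r$, and that $w'$ is $cb^{r'}$ or $C$.

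Suppose that $w'=cb^{r'}$. Then $y$ has one double letter and, by (R4), no $c$. So its single letters end in $aa$ or $ba$. If $\Gamma=Ac$, the last two of them can be flipped to the end, against (R2). If $\Gamma=aC$, we can flip the $C$ to the end, against (R5).

So $w'=C$, and by (R4) the double letters of $y$ are $AA$ or $BA$. If $\Gamma=aC$, the second one can be flipped to the end, against (R2). Therefore
\[w=CAcb^r,\qquad\text{and $y$ is $BAb^{r+1}$, or $AAcb^r$, or (when $r=0$) $AAa$.}\]
We compute these three values. Lemma~\ref{lem:prefix} gives $\eps_w(CAab^r)=1$ and $\eps_w(CCcb^r)=0$. Applying $\Phi$ to the second letter of $m_{cb^{r+1}}=cb^{r+1}$, and then $H$ along $cA\to Bb$, gives
\[m_{BbCb^r}=(BbC-CaC-CcA)\,b^r.\]
Move the last double letter to the end along $Cb\to bC$, apply $\sigma$, and move it back $r+1$ places along $bA\to Ab$. The form $\kappa$ vanishes at each step, so
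\[m_{BAb^{r+1}}=(BAb-CAa-CCc)\,b^r,\qquad\text{and hence}\qquad\eps_w(BAb^{r+1})=1.\]
The same procedure, starting from $m_{Cb^r}=Cb^r$, gives $m_{Ab^r}=Ab^r$. Thus $AKb^r$ is a basis element different from $m_w$. Also, $\eps_w$ is symmetric in the two double letters, because $m_w$ is not in the image of $\Phi$. Using $Ac=K+Bb-Ca$, we obtain
\[\eps_w(AAcb^r)=0+\eps_w(BAb^{r+1})-\eps_w(CAab^r)=0.\]
Finally, for $r=0$ we have $\eps_w(AAa)=\eps_w(AAc)=0$, because $s_n$ does not raise $\hat w$. None of these values is negative, and this contradiction completes the proof.
\end{proof}

\end{document}
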